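\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\trid}{\triangleright}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Quandle cohomology with arbitrary coefficients]{An explicit description of the second and third cohomology groups of a quandle with arbitrary coefficients}
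\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia Iglesias and Vendramin described the second cohomology group of a finite indecomposable quandle with trivial coefficients. We describe the second and third cohomology groups of every rack and every quandle, with coefficients in every module, in terms of group cohomology, and we give formulas for the cocycles. The comparison fails in degree four, but a change of coefficients extends it recursively to all degrees. For a finite indecomposable quandle only finite groups are involved, and we find the least positive integer that annihilates the cohomology in degrees at least three for all coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
The cohomology of a rack or a quandle $X$ is used mostly in low degrees. With coefficients in a module in the sense of \cite{AG,Ja}, the second group classifies the abelian extensions of $X$. Cocycles of degrees two and three give invariants of knots and knotted surfaces \cite{CJKLS,CES,CEGS}. In these applications one needs the cocycles as well as the groups.

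Let $X$ be a finite indecomposable quandle, and let $N_0$ be the stabilizer of a point $x_0$ in the commutator subgroup of its enveloping group. Garc\'ia Iglesias and Vendramin \cite[Theorems 1.1 and 1.2]{GV} proved that the rack cohomology satisfies
\begin{equation}\label{eq:GV}
H^2_R(X,A)\simeq A\times\Hom(N_0,A)
\end{equation}
for every abelian group $A$ with trivial action, and they wrote down the cocycles. Our purpose is to remove all the hypotheses on $X$ and on the coefficients, and to pass to higher degrees.

\subsection{}
The closest earlier results are the following. In degree two, Etingof and Gra\~na \cite{EG} and Eisermann \cite{Ei} treat decomposable racks and quandles with trivial action on the coefficients.

In degree three, also with trivial coefficients, Mochizuki \cite{Mo} treated the affine quandles on finite fields. Nosaka \cite{No1} related the third homology of a finite indecomposable quandle to group homology after inverting certain primes. Recently he determined the integral third homology of every affine quandle, together with a universal cocycle \cite{No3}. See \cite[\S1]{No3} also for a spectral sequence of Ishikawa, which yields the third homology when the second vanishes. In \cite{No2} the rack space of an indecomposable quandle is realized as a homotopy fibre. This leads to computations in all degrees at the primes not dividing the order of a point stabilizer in $\Inn(X)$.

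For non-trivial modules, maps from group cohomology to quandle cohomology are constructed in \cite{CEGS,Sa}, for particular families of quandles and modules. They produce cocycles, but are not shown to produce all of them.

\subsection{}\label{ss:construction}
We treat two cases in parallel. In the \emph{rack case}, $X$ is any rack, $M$ is a rack module and $H^n(X,M)$ is the rack cohomology $H^n_R(X,M)$. In the \emph{quandle case}, $X$ is any quandle, $M$ is a quandle module and $H^n(X,M)$ is the quandle cohomology $H^n_Q(X,M)$. Let
\begin{equation}\label{eq:G}
G=\langle x\in X: xy=(x\trid y)x\rangle
\end{equation}
be the enveloping group, and let $N$ be the kernel of $\deg\colon G\to\Z$, $x\mapsto1$. Let $G_x$ be the stabilizer of $x\in X$, and let $O$ be a set of orbit representatives. Put $\Gamma_x=G_x$ in the rack case and $\Gamma_x=G_x\cap N$ in the quandle case.

A module consists of abelian groups $M_x$, permuted by $G$, and of maps $\tau_{x,y}\colon M_x\to M_{x\trid y}$, see \S\ref{ss:modules}. Its $1$-cocycles form a $G$-module
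\[
Z^1(X,M)=\Big\{f\in\prod_{x\in X}M_x: f(x\trid y)=xf(y)+\tau_{x,y}f(x)\Big\}.
\]
There are maps $u_x\colon Z^1(X,M)\to M_x$ and $v_x\colon M_x\to Z^1(X,M)$ given by
\begin{equation}\label{eq:uv}
u_x(f)=f(x),\qquad v_x(m)(x\trid y)=\tau_{x,y}(m).
\end{equation}
Fix a $G$-submodule $D\subseteq Z^1(X,M)$ containing every $v_x(M_x)$.

Let $E_n=\Z[G^{n+1}]$ be the standard resolution of $\Z$, with differential $\partial$, and set
\begin{equation}\label{eq:prism}
e_x(g_0,\dots,g_n)=\sum_{i=0}^n(-1)^i(xg_0,\dots,xg_i,g_i,\dots,g_n).
\end{equation}
We write $\HH^n(D,M)$ for the cohomology of the complex of group cochains
\begin{equation}\label{eq:K}
\begin{gathered}
K^n=\Hom_G(E_n,D)\times\prod_{x\in O}\big(\Hom_{\Gamma_x}(E_{n-1},M_x)\times\Hom_{\Gamma_x}(E_{n-2},D)\big),\\
d(\omega,\alpha_x,\beta_x)=(\omega\partial,\ u_x\omega-\alpha_x\partial,\ \omega e_x-v_x\alpha_x+\beta_x\partial).
\end{gathered}
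\end{equation}
Regard $v_x\colon M_x\to D$ as a complex in degrees $0$ and $1$. By construction there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\HH^n\to H^n(G,D)\to\prod_{x\in O}H^n(\Gamma_x,M_x\to D)\to\HH^{n+1}\to\cdots
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be a rack or a quandle, and let $M$ and $D$ be as above. There are natural maps $\kappa^n\colon\HH^n(D,M)\to H^n(X,M)$, $n\geq2$, and the following hold.
\begin{enumerate}
\item The map $\kappa^2$ is bijective and $\kappa^3$ is injective.
\item If $D=Z^1(X,M)$, then $\kappa^3$ is also bijective, and there is an exact sequence
\[
0\to\HH^4\xrightarrow{\kappa^4}H^4(X,M)\to\Hom(\Pi,H^2(X,M))\to\HH^5\xrightarrow{\kappa^5}H^5(X,M).
\]
The abelian group $\Pi$, defined in \S\ref{ss:Lambda}, does not depend on $M$.
\item In the quandle case, suppose that $O=\{x_0\}$ and put $N_0=\Gamma_{x_0}$. Then $\HH^\bullet(D,M)$ is the cohomology of the total complex of the square
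\[
\xymatrix{
C^\bullet(N,D)\ar[r]^{1-\theta}\ar[d]_{u_{x_0}\res}&C^\bullet(N,D)\ar[d]^{\res}\\
C^\bullet(N_0,M_{x_0})\ar[r]^-{v_{x_0}}&C^\bullet(N_0,D),
}
\]
where $\theta$ is the conjugation action of $x_0$ on group cochains. If $X$ is finite, then so are $N$ and $N_0$.
\end{enumerate}
\end{thm}

For trivial coefficients one may take $D=0$, and then (1) gives \eqref{eq:GV}, see \S\ref{ss:trivial}. The range of degrees in (2) is optimal: $\kappa^4$ need not be surjective, even for a finite indecomposable quandle with trivial coefficients, see \S\ref{ss:tetra}.

\subsection{}
The maps $\kappa^n$ have simple formulas. In the quandle case, call $(\omega,\alpha_x,\beta_x)\in K^n$ \emph{special} if all the $\alpha_x$ and $\beta_x$ are $G_x$-linear and
\begin{equation}\label{eq:special}
\alpha_xe_x=u_x\beta_x,\qquad\beta_xe_x=0.
\end{equation}
In the rack case every cochain is called special. For a special cochain we define $\alpha_x$ and $\beta_x$ for all $x\in X$ by $\alpha_{g\trid x}=g\alpha_xg^{-1}$ and $\beta_{g\trid x}=g\beta_xg^{-1}$.

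\begin{thm}\label{thm:formulas}
Every class in $\HH^n(D,M)$ has a special representative. For $n=2$ and $n=3$ its image under $\kappa^n$ is the class of
\begin{align*}
q_{x,y}&=u_{x\trid y}\beta_x(1)-\alpha_{x\trid y}(x,1),\\
q_{x,y,z}&=u_w\beta_{x\trid y}(x,1)-\alpha_w(xy,x,1)+\alpha_w(xy,x\trid y,1),
\end{align*}
respectively, where $w=x\trid(y\trid z)$. With $D=Z^1(X,M)$, these formulas give all classes in $H^2(X,M)$ and $H^3(X,M)$.
\end{thm}

In particular we obtain the analogue of \eqref{eq:GV} in degree three, with no prime inverted. The proof is in \S\ref{ss:trivial}.

\begin{cor}\label{cor:H3}
Let $X$ be a finite indecomposable quandle and $x_0\in X$. Let $t$ be the order of the permutation $x_0\trid-$, let $s$ be the exponent of $(N_0)_{\ab}$, and let $F$ be the finite group $G/\langle x_0^{st}\rangle$. For an abelian group $A$ with trivial action, put $\bar A=\Fun(X,A)/A$. Then $H^3_Q(X,A)\simeq H^2(F,\bar A)$ and
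\[
H^3_R(X,A)\simeq A\times\Hom(N_0,A)\times H^2(F,\bar A).
\]
A group $2$-cocycle $b\colon F\times F\to\bar A$ corresponds to the quandle cocycle
\[
q_{x,y,z}=b_{x,y}(x\trid y)-b_{x,y}(x\trid(y\trid z)),\qquad b_{x,y}=b(x,y)-b(x\trid y,x).
\]
\end{cor}

\subsection{}
Higher degrees are reached by changing the module. For a cochain $f\in C^m(X,M)$ with $m\geq2$, define $\iota_xf\in C^{m-1}(X,M)$ by
\begin{equation}\label{eq:iota}
(\iota_xf)(x\trid x_2,\dots,x\trid x_m)=f(x,x_2,\dots,x_m).
\end{equation}
Let $\delta$ be the differential of $C^\bullet(X,M)$.

\begin{thm}\label{thm:shift}
Let $X$ be a rack or a quandle, $M$ a module and $m\geq2$. The groups $M^{(m)}_x=\iota_xC^m(X,M)$ and the maps $\tau_{x,y}=\iota_{x\trid y}\delta$ form a module. One has $Z^1(X,M^{(m)})\simeq Z^m(X,M)$, with $u_x=\iota_x$ and $v_x=\delta$, and
\[
H^{m+n-1}(X,M)\simeq\HH^n\big(Z^m(X,M),M^{(m)}\big),\qquad n=2,3.
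\]
\end{thm}

Thus the cocycles of one degree determine the cohomology in the next two, through group cohomology in degrees at most three. This description is recursive; we do not claim a closed formula in all degrees.

\subsection{}
The recursion is enough to settle the quandle analogue of the fact that the order of a finite group annihilates its cohomology. Let $X$ be a finite indecomposable quandle. Choose $\sigma_y\in N$ with $\sigma_y\trid x_0=y$ for each $y\in X$, and let
\begin{equation}\label{eq:xi}
\xi=\prod_{y\in X}\sigma_{x_0\trid y}^{-1}\,x_0\,\sigma_y\,x_0^{-1}\in(N_0)_{\ab},\qquad \mu(X)=|N|\cdot\ord(\xi).
\end{equation}
The element $\xi$ is the $(N_0)_{\ab}$-component of the transfer of $x_0$ from $G$ to $G_{x_0}=N_0\times\langle x_0\rangle$, so it does not depend on the $\sigma_y$.

\begin{thm}\label{thm:exponent}
Let $X$ be a finite indecomposable quandle. Then $\mu(X)$ annihilates $H^n_Q(X,M)$ for every quandle module $M$ and every $n\geq3$. There is a finite quandle module $M$ such that $H^3_Q(X,M)$ contains an element of order exactly $\mu(X)$.
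\end{thm}

For trivial coefficients, Saki and Faghihi \cite{SF} proved that $|\Inn(X)|$ annihilates the torsion of the integral rack homology. Theorem \ref{thm:exponent} shows that their bound does not extend to arbitrary modules, see \S\ref{ss:tetra}. The factor $\ord(\xi)$ can be non-trivial, and degree two has to be excluded, see \S\ref{ss:transpositions} and \S\ref{ss:coprime}.

\subsection{}
Three ideas in the proofs come from elsewhere. The algebra $\Lambda$ of \S\ref{ss:Lambda} is due to Clauwens \cite{Cl}, see also \cite{FG,No3}. The complex \eqref{eq:K} is suggested by the spaces of \cite{EVW,No2}, obtained by attaching families of discs to a classifying space. Pairs of maps $u,v$ with $vu=1-x$ are familiar from the gluing of perverse sheaves \cite{MV}. No theorem from these papers is used in Sections \ref{sec:prelim}--\ref{sec:exponent}.

Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{thm:main} and \ref{thm:formulas} are proved in Section \ref{sec:main}, Theorem \ref{thm:shift} in Section \ref{sec:shift}, and Theorem \ref{thm:exponent} in Section \ref{sec:exponent}. Section \ref{sec:applications} deals with trivial, twisted and coprime coefficients, and with examples.

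\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Groups act on the left. We use the same letter for an element of $X$ and its image in $G$, and we write $g\trid x$ for the action of $G$ on $X$. In $G$ one has $gxg^{-1}=g\trid x$. Hence $G_x$ centralizes $x$, and in the quandle case $G_x=\Gamma_x\times\langle x\rangle$. If $X$ is a finite indecomposable quandle, then $N=[G,G]$ is finite and transitive on $X$, see \cite[\S2.2]{GV}. For group cohomology we follow \cite{Br}.

For $(x_1,\dots,x_n)\in X^n$ we put
\begin{equation}\label{eq:y}
y_i=[x_1\cdots x_i]=x_1\trid(x_2\trid\cdots(x_{i-1}\trid x_i)).
\end{equation}
The map $(x_i)\mapsto(y_i)$ is a bijection of $X^n$. For a quandle, $x_i=x_{i+1}$ if and only if $y_i=y_{i+1}$.

\subsection{Modules}\label{ss:modules}
An \emph{equivariant family} is a family of abelian groups $(M_x)_{x\in X}$ with a linear action of $G$ on $\bigoplus M_x$ such that $gM_x=M_{g\trid x}$. A \emph{rack module} \cite{AG,Ja} is an equivariant family with homomorphisms $\tau_{x,y}\colon M_x\to M_{x\trid y}$ such that
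\begin{equation}\label{eq:module}
g\tau_{x,y}=\tau_{g\trid x,g\trid y}\,g,\qquad
\tau_{x,y\trid z}=(x\trid y)\tau_{x,z}+\tau_{x\trid y,x\trid z}\tau_{x,y}.
\end{equation}
A \emph{quandle module} also satisfies $\tau_{x,x}=1-x$. Trivial coefficients are the case $M_x=A$, $\tau=0$, with $G$ acting by the identity of $A$.

An \emph{augmented module} consists of a $G$-module $D$, an equivariant family $M$, and homomorphisms $u_x\colon D\to M_x$ and $v_x\colon M_x\to D$ such that
\begin{equation}\label{eq:aug}
gu_x=u_{g\trid x}g,\qquad gv_x=v_{g\trid x}g,\qquad v_xu_x=1-x.
\end{equation}
In the quandle case we also require $u_xv_x=1-x$. The complex \eqref{eq:K} is defined for any augmented module.

\begin{lem}\label{lem:aug}
If $(D,M)$ is an augmented module, then $\tau_{x,y}=u_{x\trid y}v_x$ makes $M$ a module, and $\psi\mapsto(u_x\psi)_x$ maps $D$ to $Z^1(X,M)$. Conversely, every pair $(D,M)$ as in \S\ref{ss:construction} is an augmented module that induces the given maps $\tau_{x,y}$.
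\end{lem}

\begin{proof}
The second identity in \eqref{eq:module} says that $x\trid y\mapsto\tau_{x,y}(m)$ is a $1$-cocycle, for each $x$ and $m\in M_x$. For an augmented module and $\psi\in D$,
\[
u_{x\trid y}\psi-xu_y\psi=u_{x\trid y}(1-x)\psi=\tau_{x,y}u_x\psi .
\]
So $(u_x\psi)_x$ is a $1$-cocycle, and taking $\psi$ in the image of some $v_z$ gives that identity. The other axioms are clear.

Conversely, that identity shows that $v_x$ in \eqref{eq:uv} takes values in $Z^1(X,M)$. The $1$-cocycle equation reads $v_xu_xf=f-xf$, and $u_{x\trid y}v_x=\tau_{x,y}$ by definition. Equivariance follows from the first identity in \eqref{eq:module}.
\end{proof}

\subsection{Rack cohomology}
For $n\geq1$, let $C^n=C^n(X,M)$ be the group of functions on $X^n$ with $f(x_1,\dots,x_n)\in M_{[x_1\cdots x_n]}$. In the quandle case $f$ is required to vanish when two consecutive arguments agree. The differential is
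\begin{align*}
\delta f(x_1,\dots,x_{n+1})={}&\sum_{i=1}^n(-1)^{i-1}f(x_1,\dots,x_{i-1},x_i\trid x_{i+1},\dots,x_i\trid x_{n+1})\\
&-\sum_{i=1}^n(-1)^{i-1}[x_1\cdots x_i]\,f(x_1,\dots,\widehat{x_i},\dots,x_{n+1})\\
&+(-1)^n\tau_{[x_1\cdots x_n],[x_1\cdots x_{n-1}x_{n+1}]}f(x_1,\dots,x_n),
\end{align*}
see \cite[\S4]{AG} or \cite[\S2.3]{Sa}. It commutes with the action of $G$ given by $(gf)(g\trid x_1,\dots,g\trid x_n)=g\,f(x_1,\dots,x_n)$.

Given an augmented module, we put $C^0=D$ and $(\delta\psi)(x)=u_x\psi$. This gives a complex $C$ with $H^n(C)=H^n(X,M)$ for $n\geq2$. The groups $H^0(C)$ and $H^1(C)$ are the kernel and the cokernel of $D\to Z^1(X,M)$. We extend \eqref{eq:iota} by setting $\iota_xf=v_xf(x)$ on $C^1$ and $\iota_x=0$ on $C^0$.

\begin{lem}\label{lem:cartan}
On $C$ one has $g\iota_x=\iota_{g\trid x}g$ and $\delta\iota_x+\iota_x\delta=1-x$. In the quandle case $\iota_x^2=0$. In particular, $G$ acts trivially on $H^\bullet(C)$.
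\end{lem}

\begin{proof}
The first identity is clear. Let $f\in C^n$ with $n\geq1$. In $\delta f(x,x_2,\dots,x_{n+1})$, the two terms with $i=1$ give the value of $f-xf$ at $(x\trid x_2,\dots,x\trid x_{n+1})$. The remaining terms give the value of $-\delta\iota_xf$ at the same point; for $n=1$ this uses $\tau_{x,y}=u_{x\trid y}v_x$. On $C^0$ the identity is $v_xu_x=1-x$. Finally, for a quandle $\iota_x^2f$ only involves the values $f(x,x,\dots)$.
\end{proof}

With the notation \eqref{eq:y} and $g=x_1\cdots x_k\in G$, induction on $k<n$ gives
\begin{equation}\label{eq:contract}
f(x_1,\dots,x_n)=(\iota_{y_k}\cdots\iota_{y_1}f)(g\trid x_{k+1},\dots,g\trid x_n).
\end{equation}
For $k=n-1$ the right side is $(\iota_{y_{n-1}}\cdots\iota_{y_1}f)(y_n)$.

\subsection{A differential graded algebra}\label{ss:Lambda}
Let $\Lambda$ be the ring generated by $\Z G$ in degree $0$ and by elements $e_x$, $x\in X$, in degree $1$, subject to $ge_x=e_{g\trid x}g$. In the quandle case we also impose $e_x^2=0$. It has a differential with $\partial g=0$ and $\partial e_x=1-x$. The words in the $e_x$, without equal adjacent letters in the quandle case, form a basis of $\Lambda$ as a left and as a right $\Z G$-module.

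By a \emph{$\Lambda$-module} we mean a differential graded left module. This is a complex of $G$-modules with operators $e_x$ that satisfy the relations above and $\partial e_x+e_x\partial=1-x$. By Lemma \ref{lem:cartan}, $C$ is a $\Lambda$-module with $e_x=\iota_x$ and reversed grading. Thus, for $r\in\Lambda_k$,
\begin{equation}\label{eq:leibniz}
\delta(rf)=(\partial r)f+(-1)^k r\,\delta f .
\end{equation}
We put $\Pi=H_2(\Lambda)$.

\begin{lem}\label{lem:Lambda}
One has $H_0(\Lambda)=\Z$ and $H_1(\Lambda)=0$. The operators \eqref{eq:prism} make $E$ a $\Lambda$-module.
\end{lem}

\begin{proof}
For $z=x\trid y$ we have $\partial(e_ze_x)=(e_x+xe_y)-(e_z+ze_x)$. So, up to signs, $\Lambda_2\to\Lambda_1\to\Lambda_0$ is the cellular chain complex of the universal cover of the presentation complex of \eqref{eq:G}. In the quandle case the trivial relations $xx=xx$ are omitted. This gives the first claim.

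On $E$, the relation $ge_x=e_{g\trid x}g$ is clear, and $\partial e_x+e_x\partial=1-x$ is the usual prism identity. The terms of $e_x^2(g_0,\dots,g_n)$ are the tuples
\[
(x^2g_0,\dots,x^2g_i,xg_i,\dots,xg_j,g_j,\dots,g_n),\qquad i\leq j,
\]
and each pair $(i,j)$ occurs twice, with opposite signs.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:formulas}}\label{sec:main}

Fix an augmented module $(D,M)$. In this section $P$ denotes a $\Lambda$-module concentrated in degrees $\geq0$ and free over $\Z G$ in each degree. Let $K(P)$ be given by \eqref{eq:K} with $P$ in place of $E$, and let $K^\circ(P)$ be the subgroup of special cochains. We show that $K(\Lambda)$ computes $H^\bullet(C)$, and then we compare $\Lambda$ with $E$. The index $x$ is dropped in computations.

\begin{lem}\label{lem:K}
$K(P)$ is a complex and $K^\circ(P)$ is a subcomplex. A quasi-isomorphism $P\to P'$ induces a quasi-isomorphism $K(P')\to K(P)$.
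\end{lem}

\begin{proof}
The first two components of $d^2(\omega,\alpha,\beta)$ clearly vanish. The third is $\omega(\partial e+e\partial)-vu\omega=0$. In the quandle case, let $(\omega,\alpha,\beta)$ be special and let $(\omega',\alpha',\beta')$ be its coboundary. Then $\alpha'$ and $\beta'$ are $G_x$-linear, and
\begin{align*}
\alpha'e&=u\omega e-(1-x)\alpha+\alpha e\partial=u(\omega e-v\alpha+\beta\partial)=u\beta',\\
\beta'e&=-vu\beta+(1-x)\beta-\beta e\partial=0.
\end{align*}

The subcomplexes $\{\omega=0\}$ and $\{\omega=0,\ \alpha=0\}$ filter $K(P)$. Up to shift and sign, the quotients are products of complexes $\Hom_\Gamma(P,W)$, with $\Gamma\leq G$ and $W$ a $\Gamma$-module. The last claim follows, because $P\to P'$ is a homotopy equivalence over $\Z G$.
\end{proof}

\begin{lem}\label{lem:special}
For $P=\Lambda$ and $P=E$, the inclusion $K^\circ(P)\subseteq K(P)$ is a quasi-isomorphism.
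\end{lem}

\begin{proof}
Only the quandle case needs proof. Fix $x\in O$, and let $S$ be the differential graded subring $\Z G_x\oplus e_x\Z G_x$ of $\Lambda$.

We first check that $P$ is free as a graded $S$-module. It suffices to find a graded free $\Z G_x$-submodule $P'$, on which $e_x$ is injective, with $P=P'\oplus e_xP'$. For $P=\Lambda$, take the span of the elements $wg$, where $g\in G$ and the word $w$ does not begin with $e_x$.

For $P=E$, define the \emph{run} of $(g_0,\dots,g_n)$ as the largest $k\leq n$ such that $g_{i-1}=xg_i$ for $1\leq i\leq k$. It is invariant under $G_x$. In \eqref{eq:prism}, the tuples with $i\leq k$ all equal $(xg_0,g_0,\dots,g_n)$, and those with $i>k$ have run $k$. Let $P'$ be the span of the tuples of even run. For such a tuple,
\[
e_x(g_0,\dots,g_n)\equiv(xg_0,g_0,\dots,g_n)\pmod{P'}.
\]
Each tuple of odd run occurs exactly once on the right side, so $P'$ has the required property.

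Let $J(P)\subseteq K(P)$ be the subcomplex of the cochains whose only non-zero components are $\alpha_x$ and $\beta_x$, and let $J^\circ(P)$ be its special part. Since $K(P)$ and $K^\circ(P)$ have the same components $\omega$, it is enough to show that $J^\circ(P)\to J(P)$ is a quasi-isomorphism.

Filter $P$ by the $S$-submodules generated by the basis elements of degree at most $m$. These are subcomplexes. The filtration is finite in each degree and splits over the graded ring $S$, and its quotients are direct sums of shifts of $S$. Both $J$ and $J^\circ$ are exact on such split sequences and turn sums into products. So we may take $P=S$.

As $G_x=\Gamma_x\times\langle x\rangle$, the inclusion $\Z\Gamma_x\to S$ is a homotopy equivalence of complexes of $\Gamma_x$-modules. Hence evaluation at $1$ is a quasi-isomorphism from $J(S)$ to the complex $-v_x\colon M_x\to D$. By \eqref{eq:special}, its restriction to $J^\circ(S)$ is bijective.
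\end{proof}

Put $\epsilon_n=(-1)^{n(n-1)/2}$. For $f\in C^n$, define $j(f)=(\omega,\alpha_x,0)\in K^n(\Lambda)$ by
\[
\omega(r)=\epsilon_n\,rf\quad(r\in\Lambda_n),\qquad
\alpha_x(r)=\epsilon_n\,(rf)(x)\quad(r\in\Lambda_{n-1}).
\]

\begin{lem}\label{lem:j}
The map $j$ is a homotopy equivalence $C\to K^\circ(\Lambda)$. A homotopy inverse sends $(\omega,\alpha,\beta)$ of degree $n\geq2$ to the cochain
\begin{equation}\label{eq:kappa}
(x_1,\dots,x_n)\mapsto\epsilon_n\big(\alpha_{y_n}(e_{y_{n-1}}\cdots e_{y_1})-u_{y_n}\beta_{y_{n-1}}(e_{y_{n-2}}\cdots e_{y_1})\big).
\end{equation}
\end{lem}

\begin{proof}
The cochain $j(f)$ is special: the family $\alpha$ is equivariant, and in the quandle case $(e_xrf)(x)=(rf)(x,x)=0$. It satisfies $\omega e_x=v_x\alpha_x$, so the third component of $dj(f)$ vanishes. By \eqref{eq:leibniz}, its first two components are
\[
\epsilon_n(\partial r)f=\epsilon_{n+1}\,r\delta f,\qquad
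\epsilon_n\big(\delta(rf)-(\partial r)f\big)(x)=\epsilon_{n+1}(r\delta f)(x),
\]
for $r\in\Lambda_{n+1}$ and $r\in\Lambda_n$ respectively. Hence $dj=j\delta$.

For $k\geq0$ we have $\Lambda_{k+1}=\bigoplus_{x\in X}e_x\Lambda_k$. The kernel of $e_x$ on $\Lambda_k$ is $0$ in the rack case and $e_x\Lambda_{k-1}$ in the quandle case. This has two consequences.

First, $j$ is an isomorphism onto the group of special cochains $(\omega,\alpha,0)$ with $\omega e=v\alpha$. This is clear for $n=0$. For $n\geq1$, such a cochain is determined by $\alpha$, and $\alpha$ is determined by the values $\alpha_{y_n}(e_{y_{n-1}}\cdots e_{y_1})$. These are arbitrary, except that in the quandle case they vanish when some $y_i=y_{i+1}$. For $j(f)$ they equal $\epsilon_nf(x_1,\dots,x_n)$, by \eqref{eq:contract}.

Second, for a special cochain $k=(\omega,\alpha,\beta)$ of degree $n\geq2$ there is a unique $\gamma\in\Hom_G(\Lambda_{n-1},D)$ with $\gamma e_x=\beta_x$ for all $x\in X$. Put $\gamma=0$ if $n\leq1$, and define $h(k)=(\gamma,0,0)$. Then
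\[
(1-dh-hd)(k)=(\omega-\gamma\partial-\gamma',\ \alpha-u\gamma,\ 0),
\]
where $\gamma'e=\omega e-v\alpha+\beta\partial$. This cochain lies in $j(C)$, because
\[
(\omega-\gamma\partial-\gamma')e=v\alpha-\gamma(\partial e+e\partial)=v(\alpha-u\gamma).
\]
Since $h$ vanishes on the subcomplex $j(C)$, the map $j^{-1}(1-dh-hd)$ is a homotopy inverse of $j$. Evaluating $\alpha-u\gamma$ gives \eqref{eq:kappa}.
\end{proof}

The map of $\Lambda$-modules $\Lambda\to E$, $r\mapsto r\cdot(1)$, and the last two lemmas define
\[
\kappa^n\colon\HH^n=H^n(K(E))\longrightarrow H^n(K(\Lambda))\simeq H^n(C).
\]

\begin{pro}\label{pro:comparison}
Suppose that $H^i(C)=0$ for $i<\ell$. Then $\kappa^n$ is bijective for $n\leq\ell+1$, and there is an exact sequence
\[
0\to\HH^{\ell+2}\xrightarrow{\kappa}H^{\ell+2}(C)\to\Hom(\Pi,H^\ell(C))\to\HH^{\ell+3}\xrightarrow{\kappa}H^{\ell+3}(C).
\]
\end{pro}

\begin{proof}
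Put $P^{(2)}=\Lambda$. For $m\geq3$, let $P^{(m)}=P^{(m-1)}\oplus(\Lambda\otimes V_m)$, where $V_m$ is free abelian on elements of degree $m$ whose boundaries are cycles generating $H_{m-1}(P^{(m-1)})$. By Lemma \ref{lem:Lambda}, the union $P$ has homology $\Z$, in degree $0$. As $E$ is exact in positive degrees, $\Lambda\to E$ extends to a map of $\Lambda$-modules $P\to E$. It is a quasi-isomorphism. By Lemma \ref{lem:K}, $\kappa$ is therefore induced by the surjection in
\begin{equation}\label{eq:ses}
0\to K(P/\Lambda)\to K(P)\to K(\Lambda)\to0.
\end{equation}

The complex $K(P/\Lambda)$ is filtered by the subcomplexes $K(P/P^{(m)})$, which vanish in degrees $\leq m$. The successive quotients are the complexes $K(\Lambda\otimes V_m)$, $m\geq3$, and
\[
H^n(K(\Lambda\otimes V_m))=\Hom(V_m,H^{n-m}(C)).
\]
Hence $H^n(K(P/\Lambda))=0$ for $n\leq\ell+2$, and $H^{\ell+3}(K(P/\Lambda))$ is the kernel of the connecting map
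\[
\Hom(V_3,H^\ell(C))\to\Hom(V_4,H^\ell(C)).
\]
Up to sign, this map is induced by $\partial\colon V_4\to\Z G\otimes V_3$, where $g\in G$ acts on $K(\Lambda)$ through right multiplication on $\Lambda$. Under $j$ this is the action of $g$ on $C$, which is trivial in cohomology. So the connecting map is induced by the composite $V_4\to\Z G\otimes V_3\to V_3$ with the augmentation. The cokernel of this composite is $H_3(P/\Lambda)\simeq\Pi$. Thus $H^{\ell+3}(K(P/\Lambda))\simeq\Hom(\Pi,H^\ell(C))$, and the long exact sequence of \eqref{eq:ses} gives the result.
\end{proof}

Now consider the quandle case with $O=\{x_0\}$, and write $x=x_0$. Let $B^0\subseteq B\subseteq E$ be the standard resolutions for $N_0$ and $N$. The total complex $L$ of the square in Theorem \ref{thm:main}(3) is
\begin{multline*}
L^n=\Hom_N(B_n,D)\times\Hom_N(B_{n-1},D)\\
\times\Hom_{N_0}(B^0_{n-1},M_x)\times\Hom_{N_0}(B^0_{n-2},D).
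\end{multline*}
With $(\theta\omega)(g_0,\dots,g_n)=x\,\omega(x^{-1}g_0x,\dots,x^{-1}g_nx)$, and omitting restrictions from the notation, its differential is
\begin{equation}\label{eq:L}
d(\omega,\lambda,\alpha,\beta)=(\omega\partial,\ (1-\theta)\omega-\lambda\partial,\ u\omega-\alpha\partial,\ \lambda-v\alpha+\beta\partial).
\end{equation}

\begin{lem}\label{lem:L}
The first two components of $L$ form the complex $\Hom_G(R,D)$, where $R$ is a free $\Z G$-resolution of $\Z$ with $R_0=\Z G$. There is a natural quasi-isomorphism $K(E)\to L$.
\end{lem}

\begin{proof}
Let $\rho\colon E\to E$ multiply all entries by $x$ on the right, and let
\[
\eta(g_0,\dots,g_n)=\sum_i(-1)^i(g_0x,\dots,g_ix,g_i,\dots,g_n).
\]
These maps are $G$-linear and $\partial\eta+\eta\partial=1-\rho$. Moreover $\eta=e_x$ on $B^0$, and $(\omega\rho)|_B=\theta(\omega|_B)$ when $\omega$ is $G$-linear. Hence
\[
(\omega,\alpha,\beta)\mapsto(\omega|_B,\ (\omega\eta)|_B,\ \alpha|_{B^0},\ \beta|_{B^0})
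\]
is a map of complexes. It is a quasi-isomorphism on the components $\alpha$ and $\beta$.

The subcomplex $\Z G\cdot B\simeq\Z G\otimes_NB$ of $E$ is a free resolution of $\Z[G/N]=\Z[x^{\pm1}]$, on which $\rho$ induces multiplication by $x$. So the cone $R$ of $1-\rho$ on this subcomplex is a free resolution of $\Z$. On the remaining components, our map is induced by the map of resolutions $R\to E$ formed by the inclusion and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formulas}]
If $D\subseteq Z^1(X,M)$, then $H^0(C)=0$. If $D=Z^1(X,M)$, then also $H^1(C)=0$. So parts (1) and (2) of Theorem \ref{thm:main} are the cases $\ell=1$ and $\ell=2$ of Proposition \ref{pro:comparison}. Part (3) is Lemma \ref{lem:L}.

Theorem \ref{thm:formulas} follows from Lemma \ref{lem:special} and \eqref{eq:kappa}, since $\epsilon_2=\epsilon_3=-1$ and
\[
e_x(1)=(x,1),\qquad e_{x\trid y}e_x(1)=(xy,x,1)-(xy,x\trid y,1).\qedhere
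\]
\end{proof}

\section{Proof of Theorem \ref{thm:shift}}\label{sec:shift}

By Lemma \ref{lem:cartan}, $\delta\iota_x=1-x$ on $Z^m=Z^m(X,M)$. In the quandle case, also $\iota_x\delta=1-x$ on $\iota_xC^m$. So $(Z^m,M^{(m)})$ is an augmented module with $u_x=\iota_x$ and $v_x=\delta$. Let $\widehat C$ be its complex. For $n\geq1$ and $f\in C^{m+n-1}$, define $\hat f\in\widehat C^n$ by
\[
\hat f(x_1,\dots,x_n)=\iota_{y_n}\cdots\iota_{y_1}f .
\]
In the rack case $\iota_xC^m=C^{m-1}$. In the quandle case $\iota_xC^m$ consists of the cochains that vanish when their first argument is $x$. Therefore \eqref{eq:contract} shows that $f\mapsto\hat f$ is bijective. This map commutes with $G$, and for $n\geq2$ it commutes with every $\iota_x$.

We prove $\delta\hat f=\widehat{\delta f}$ by induction on $n$. First, $\delta\iota_x\hat f=\widehat{\delta\iota_xf}$. For $n\geq2$ this follows from the inductive hypothesis. For $n=1$ it holds because $\iota_x\hat f=\delta\iota_xf\in Z^m$ and the differential $\widehat C^0\to\widehat C^1$ is $z\mapsto\hat z$. Lemma \ref{lem:cartan} now gives
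\[
\iota_x\delta\hat f=(1-x)\hat f-\widehat{\delta\iota_xf}=\widehat{\iota_x\delta f}=\iota_x\widehat{\delta f}
\]
for all $x$. A cochain of degree at least two is determined by its images under the $\iota_x$, so $\delta\hat f=\widehat{\delta f}$.

It follows that $Z^m\to Z^1(X,M^{(m)})$ is bijective and that $H^n(X,M^{(m)})\simeq H^{m+n-1}(X,M)$ for $n\geq2$. We conclude by Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:exponent}}\label{sec:exponent}

Let $X$ be a finite indecomposable quandle. We work in the quandle case and write $x=x_0$ and $G_0=G_x$. By equivariance, an augmented module amounts to a quadruple $\cM=(D,W,u,v)$. Here $D$ is a $G$-module, $W=M_x$ is a $G_0$-module, and $u\colon D\to W$ and $v\colon W\to D$ are $G_0$-linear maps whose composites are both $1-x$. These quadruples form an abelian category. We first identify $\HH^n$ as an Ext functor on it.

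\begin{lem}\label{lem:resolution}
There is a projective resolution $\cE=(P,Q,u,v)$ of $(\Z,0,0,0)$ such that $L(\cM)=\Hom(\cE,\cM)$. The modules $P_n$ and $Q_n$ are free of finite rank over $\Z G$ and $\Z G_0$ respectively, and $\cE_0=(\Z G,\Z G,1,1-x)$.
\end{lem}

\begin{proof}
For a $G$-module $V$ put $T(V)=(V,V,1,1-x)$. Then $\Hom(T(V),\cM)=\Hom_G(V,D)$.

For an $N_0$-module $U$ put $\tilde U=\Z G\otimes_{N_0}U$ and $T'(U)=(\tilde U,\tilde U,u,v)$, where
\[
(u,v)=\begin{cases}(1-x,\,1)&\text{on }\Z G_0\otimes_{N_0}U,\\
(1,\,1-x)&\text{on }\Z[G\smallsetminus G_0]\otimes_{N_0}U.\end{cases}
\]
Then $\Hom(T'(U),\cM)=\Hom_{N_0}(U,W)$. Indeed, the unique morphism extending $\alpha\colon U\to W$ has first component $g\otimes w\mapsto gv\alpha(w)$. Its second component sends $g\otimes w$ to $g\alpha(w)$ if $g\in G_0$, and to $ugv\alpha(w)$ otherwise.

Thus $L^n$ is represented by the projective object
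\[
\cE_n=T(R_n)\oplus T'(B^0_{n-1})\oplus T(\tilde B^0_{n-2}),
\]
and \eqref{eq:L} makes $\cE$ a complex. Its subcomplex $T(R)$ resolves $T(\Z)=(\Z,\Z,1,0)$.

The transformation $\alpha\mapsto v\alpha$ is represented by $(1,u)\colon T(\tilde U)\to T'(U)$. This morphism is injective, with cokernel $(0,U,0,0)$. Hence the homology of $\cE/T(R)$ is $(0,\Z,0,0)$, in degree $1$. The connecting map to $T(\Z)$ comes from $\omega\mapsto u\omega$, so it is the identity on the second component. The lemma follows.
\end{proof}

Let $\cM_3=\partial\cE_3\subseteq\cE_2$, and let $\zeta\in\HH^3(\cM_3)$ be the class of $\partial\colon\cE_3\to\cM_3$. Let $\varepsilon\colon\Z G\to\Z$ be the augmentation.

\begin{lem}\label{lem:criterion}
For an integer $m$, the following are equivalent.
\begin{enumerate}
\item $m\,\HH^n(\cM)=0$ for all $\cM$ and all $n\geq3$.
\item $m\zeta=0$.
\item Some chain map $\cE\to\cE$ vanishes in degrees $\geq3$ and induces multiplication by $m$ on $H_0(\cE)$.
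\item There are $a\in P_0^N$, $b\in P_1^N$, $c\in Q_1^{N_0}$ and $w\in P_2^{N_0}$ with
\[
\varepsilon(a)=m,\qquad\partial b=(1-x)a,\qquad\partial c=ua,\qquad\partial w=b-vc.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $m\partial=\phi\partial$ on $\cE_3$ for some $\phi\colon\cE_2\to\cM_3$. The maps $m,m,m-\phi$ in degrees $0,1,2$ then give (3). A map as in (3) is homotopic to $m$, because $\cE$ is a projective resolution. So (3) implies (1).

Homotopy classes of chain maps $\cE\to\cE_{\leq2}$ form the $0$th cohomology of the total complex of $L^i(\cE_j)$, $0\leq j\leq2$. Free modules over a finite group have no cohomology in positive degrees. Hence the subcomplex
\[
P_j^N\longrightarrow P_j^N\times Q_j^{N_0}\longrightarrow P_j^{N_0}
\]
of $L(\cE_j)$, formed by the group $0$-cocycles at the four corners, is quasi-isomorphic to $L(\cE_j)$. So every chain map $\cE\to\cE_{\leq2}$ is homotopic to one whose components are of the form $(a,0,0,0)$, $(0,b,c,0)$ and $(0,0,0,w)$, with invariant entries. By \eqref{eq:L}, such components form a chain map exactly when the last three equations in (4) hold. The map induced on $H_0$ is multiplication by $\varepsilon(a)$.
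\end{proof}

\begin{lem}\label{lem:mu}
Condition {\rm(4)} holds if and only if $\mu(X)$ divides $m$.
\end{lem}

\begin{proof}
We write $(N_0)_{\ab}$ additively. Let $\nu,\nu_0\in\Z G$ be the sums of the elements of $N$ and of $N_0$, and put $\Sigma=\sum_{y\in X}\sigma_y^{-1}$. Then $\nu=\nu_0\Sigma$, and $\nu$ is central. In a free module, the invariants of $N$ and $N_0$ are the images of $\nu$ and $\nu_0$.

Every element of $G$ is uniquely of the form $hx^i\sigma_y^{-1}$ with $h\in N_0$. Let $\pi\colon\Z G\to(N_0)_{\ab}$ be the additive map sending it to the class $\bar h$. For $p\in\Z G$, $h\in N_0$ and $g\in G$,
\begin{equation}\label{eq:pi}
\pi((h-1)p)=\varepsilon(p)\bar h,\qquad\pi((1-x)p)=0,\qquad\pi(\Sigma g)=\deg(g)\,\xi .
\end{equation}
For the last identity, note that $g\mapsto\pi(\Sigma g)$ is the transfer $G\to(G_0)_{\ab}$ followed by the projection to $(N_0)_{\ab}$. It is a homomorphism, so it factors through $G/[G,G]=G/N$, and it sends $x$ to $\xi$.

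Define $\Theta\colon P_1^{N_0}\to(N_0)_{\ab}$ by $\Theta(\nu_0p)=\pi(\partial p)$. This is well defined by the first identity in \eqref{eq:pi}. Let $I$ and $I_0$ be the augmentation ideals of $G$ and $N_0$. The norm identifies $P^{N_0}$ with the coinvariants $P_{N_0}$, and $\partial$ identifies $H_1(P_{N_0})$ with $I_0\Z G/I_0I$. On this quotient $\pi$ is bijective, with inverse $\bar h\mapsto h-1$. Therefore a $1$-cycle of $P^{N_0}$ is a boundary in $P^{N_0}$ if and only if $\Theta$ vanishes on it.

Any $a\in P_0^N$ is of the form $\nu a'$, and then $\varepsilon(a)=k|N|$, where $k=\varepsilon(a')$ can be any integer. Elements $b$ and $c$ with $\partial b=(1-x)a$ and $\partial c=ua$ always exist. Indeed, one can take $b=\nu b'$ with $\partial b'=(1-x)a'$, and $c=\nu_0c'$ with $\partial c'=u\Sigma a'$, since $Q$ is exact.

Now let $b=\nu b'$ and $c=\nu_0c'$ be any solutions. Then $b-vc$ is a cycle. The elements $\partial b'$ and $(1-x)a'$ have the same image in $\Z[G/N]$, so \eqref{eq:pi} gives
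\[
\Theta(b)=\pi(\Sigma\,\partial b')=-k\xi,\qquad\Theta(vc)=\pi((1-x)\partial c')=0 .
\]
Hence $w$ exists if and only if $k\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
By Theorems \ref{thm:main} and \ref{thm:shift}, each group $H^n_Q(X,M)$ with $n\geq3$ is isomorphic to some $\HH^3(\cM)$. So it is annihilated by $\mu(X)$, by Lemmas \ref{lem:criterion} and \ref{lem:mu}.

The same lemmas show that $\zeta$ has order $\mu(X)$. Let $(D,M)$ be the augmented module corresponding to $\cM_3$. Since $D$ lies in a free module over the infinite group $G$, we have $H^0(C)\subseteq D^G=0$. By Proposition \ref{pro:comparison} with $\ell=1$, the class $[q]=\kappa^3(\zeta)\in H^3_Q(X,M)$ has order $\mu(X)$.

It remains to make $M$ finite. Let $z$ be a positive power of $x$ acting trivially on $X$. It is central in $G$, so $M$ is a quandle module over $\Z[z^{\pm1}]$, and each $M_y$ is finitely generated over this ring. So is $Y=C^3/\delta C^2$. Powers of maximal ideals of $\Z[z^{\pm1}]$ have finite index. By Krull's intersection theorem, there is therefore an ideal $\mathfrak a$ of finite index such that $\mathfrak aY$ contains none of the classes of $mq$, $0<m<\mu(X)$. Then $M/\mathfrak aM$ is finite, and the image of $[q]$ in $H^3_Q(X,M/\mathfrak aM)$ has order $\mu(X)$.
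\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Trivial and twisted coefficients}\label{ss:trivial}
If $\tau=0$, we may take $D=0$, and Theorem \ref{thm:main}(1) gives
\[
H^2(X,M)\simeq\prod_{x\in O}H^1(\Gamma_x,M_x).
\]
For an indecomposable quandle and trivial coefficients this reads $H^2_Q(X,A)\simeq\Hom(N_0,A)$ and $H^2_R(X,A)\simeq\Hom(N_0\times\langle x_0\rangle,A)$, which is \eqref{eq:GV}. By Theorem \ref{thm:formulas}, a homomorphism $\chi\colon G_{x_0}\to A$ corresponds to $q_{x,y}=\chi(\sigma_{x\trid y}^{-1}x\sigma_y)$. This is the formula of \cite[Theorem 1.2]{GV}.

Next, any $G$-module $V$ gives a quandle module with $M_x=V$ and $\tau_{x,y}=1-x$. When all $x\in X$ act by the same automorphism, its cohomology is the twisted cohomology of \cite{CES}. Put $\bar V=\Fun(X,V)/V$.

\begin{pro}\label{pro:twisted}
For every quandle $X$ one has $H^2_Q(X,V)\simeq H^1(G,\bar V)$. If all $1$-cocycles $X\to V$ are constant, then $H^3_Q(X,V)\simeq H^2(G,\bar V)$.
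\end{pro}

\begin{proof}
Take for $D$ the constant functions, so that $u_x=1$ and $v_x=1-x$. For a special cochain, $\beta_x=\alpha_xe_x$. So $K^\circ(E)$ consists of the pairs
\[
(\omega,\alpha)\in\Hom_G(E_n,V)\times\Hom_G(E_{n-1},\Fun(X,V)),
\]
with differential $(\omega\partial,\omega-\alpha\partial)$. Reducing $\alpha$ modulo constants gives a surjection onto $\Hom_G(E_{n-1},\bar V)$ with acyclic kernel. Hence $\HH^n\simeq H^{n-1}(G,\bar V)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H3}]
As $X$ is indecomposable, all $1$-cocycles with values in $A$ are constant. So $H^3_Q(X,A)\simeq H^2(G,\bar A)$. The formula for $q$ is Theorem \ref{thm:formulas} with $\beta_x=\alpha_xe_x$ and $b(g,h)=\alpha(gh,g,1)$.

For $k\geq1$, the group $Z_k=\langle x_0^{kt}\rangle$ is central, infinite cyclic and acts trivially on $\bar A$. The Lyndon--Hochschild--Serre spectral sequence gives an exact sequence
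\[
\bar A^{\,G}\to H^2(G/Z_k,\bar A)\to H^2(G,\bar A)\xrightarrow{r_k}H^1(G/Z_k,\Hom(Z_k,\bar A)).
\]
Here $\bar A^{\,G}=0$: if $f(x\trid y)-f(y)$ does not depend on $y$, then it vanishes, as one sees at $y=x$. By naturality, $r_s$ is $s$ times the inflation of $r_1$. The target of $r_1$ embeds in $H^1(G,\bar A)\simeq\Hom(N_0,A)$, which is annihilated by $s$. Thus $r_s=0$ and $H^2(F,\bar A)\simeq H^2(G,\bar A)$.

Finally, Litherland and Nelson \cite{LN} proved that the integral homology of an indecomposable quandle satisfies $H_2^R\simeq H_2^Q\oplus\Z$ and $H_3^R\simeq H_3^Q\oplus H_2^Q\oplus\Z$. The formula for $H^3_R(X,A)$ follows by universal coefficients.
\end{proof}

Decomposable quandles and degree four are covered by the next result.

\begin{pro}
Let $X$ be a quandle and $A$ an abelian group with trivial action. For $x\in O$, define
\[
\rho^n_x\colon H^n(G,A)\to H^n(\Gamma_x,A)\times\prod_{y\in O}H^{n-1}(\Gamma_y,A),\quad[\omega]\mapsto\big([\omega],([\omega e_y])_y\big).
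\]
There is an exact sequence
\[
0\to\prod_{x\in O}\coker\rho^2_x\to H^3_Q(X,A)\to\prod_{x\in O}\ker\rho^3_x\to0 .
\]
If $X$ is indecomposable, then with $Z=Z^2_Q(X,A)$ and $A'=\Hom(N_0,A)$ there is an exact sequence
\[
H^2(G,Z)\to\Hom(N_0,A')\to H^4_Q(X,A)\to H^3(G,Z)\to H^2(N_0,A').
\]
\end{pro}

\begin{proof}
We have $Z^1(X,A)=A^O$, the map $u_x$ is the projection to the factor $x$, and $v_x=0$. So the first sequence follows from \eqref{eq:les} and Theorem \ref{thm:main}(2).

For the second, apply Theorem \ref{thm:shift} with $m=2$. The group $M^{(2)}_{x_0}$ consists of the functions $X\to A$ vanishing at $x_0$. On it, $v_{x_0}=\delta$ is injective, with cokernel the trivial module $H^2_Q(X,A)\simeq A'$. Now use \eqref{eq:les}.
\end{proof}

\subsection{Coprime coefficients}\label{ss:coprime}
Let $X$ be a finite indecomposable quandle, and suppose that multiplication by $|N|$ is bijective on $M_{x_0}$ and on $D$. Then the four corners of the square in Theorem \ref{thm:main}(3) have cohomology only in degree $0$. As $\mu(X)$ divides $|N|^2$, we obtain
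\[
H^2_Q(X,M)\simeq D^{N_0}\big/\big(D^N+v_{x_0}(M_{x_0}^{N_0})\big),\qquad H^n_Q(X,M)=0\quad(n\geq3).
\]

\begin{exa}
Let $X$ be the quandle of transpositions of $\Sym_3$, and let $D$ be the irreducible rational representation of dimension two. Put $M_x=(1-x)D$ and $u_x=1-x$, and let $v_x$ be the inclusion. Then $D$ embeds in $Z^1(X,M)$, $D^N=0$ and $N_0=1$. Hence $H^2_Q(X,M)\simeq\Q$, and no integer annihilates the second cohomology.
\end{exa}

\subsection{Transpositions in $\Sym_n$}\label{ss:transpositions}

\begin{pro}
Let $X$ be the quandle of transpositions of $\Sym_n$, $n\geq4$. Then $\mu(X)=n!$ if $n\equiv0,1\pmod4$, and $\mu(X)=n!/2$ otherwise.
\end{pro}

\begin{proof}
By \cite[\S5.1]{GV}, $N$ is the alternating group. So $N_0\simeq\Sym_{n-2}$ and $(N_0)_{\ab}\simeq\Z/2$. We compute the transfer of $x_0$ along the orbits of $\langle x_0\rangle$ on $X$. An orbit of length two contributes the central element $x_0^2$, and the point $x_0$ contributes $x_0$. Both have trivial component in $N_0$. Each of the other $\binom{n-2}{2}$ fixed points contributes a transposition disjoint from $x_0$, whose component generates $(N_0)_{\ab}$. So $\xi$ is non-trivial exactly when $\binom{n-2}2$ is odd.
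\end{proof}

\subsection{The tetrahedral quandle}\label{ss:tetra}
Let $X$ be the indecomposable quandle with four elements. Here $G/\langle x_0^3\rangle\simeq\mathbf{SL}(2,3)$, cf.\ \cite[Example 5.3]{GV}. So $N$ is the quaternion group and $N_0$ is its center.

Take $A=D=\C^\times$. In degrees $1,2,3,4$, the groups $H^i(N,A)$ are $(\Z/2)^2,0,\Z/8,0$, and the groups $H^i(N_0,A)$ are $\Z/2,0,\Z/2,0$. Restriction is surjective in degree $3$, by periodicity. Hence the relative groups are $H^3(N,N_0;A)\simeq\Z/4$ and $H^4(N,N_0;A)=0$. Since $\theta^3=1$, the map $\theta$ is the identity on $\Z/4$, and Theorem \ref{thm:main}(3) gives $\HH^4\simeq\Z/4$. On the other hand, $H_4^Q(X,\Z)\simeq(\Z/2)^2\oplus\Z/4$ by \cite[Theorem B]{No2}. So $H^4_Q(X,A)$ has order $16$, and $\kappa^4$ is not surjective.

Finally, $x_0^3$ is central, so $\xi$ has order dividing $3$ in a group of order $2$. Thus $\mu(X)=8$, which does not divide $|\Inn(X)|=12$.

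\end{document}
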